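\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tent}{\mathfrak{t}^{1,q}(\gamma)}
\newcommand{\dgt}{\,d\gamma(y)\frac{dt}{t}}

\title{Atoms in local tent spaces from the covering lemma alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The atomic decomposition of non-uniformly local tent spaces, due to Amenta and
Kemppainen, is derived directly from the $5r$-covering lemma and Tonelli's theorem.
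The underlying space need not be complete or geometrically doubling.
\end{abstract}

\section{Introduction}

Coifman, Meyer, and Stein \cite{CMS85} introduced tent spaces on $\mathbb{R}^n$ and
showed that the endpoint space $T^1$ is generated by atoms. Their proof enlarges the
level sets of the conical square function by means of the Hardy--Littlewood maximal
operator, and cuts the tents over the enlarged sets along a Whitney decomposition.
Russ \cite{eR07} carried this scheme over to spaces of homogeneous type. Maas,
van Neerven, and Portal \cite{MvNP12} adapted it to the Gaussian measure, which is
doubling only on a restricted family of `admissible' balls. The same scheme underlies
the more recent decompositions of Song and Wu \cite{SW19} and of Forzani, Scotto, and
Urbina \cite{FSU25}.

Kemppainen \cite{mK14}, working with vector-valued functions, used a Vitali covering
in place of the Whitney decomposition. Building on this, Amenta and Kemppainen
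\cite[Theorem 4.5]{AK15} obtained the atomic decomposition of the non-uniformly local
tent spaces $\tent$ over complete, geometrically doubling metric spaces. They avoid
enlarging the level sets by widening the cones to aperture $3$. To return to the
original norm they need the change of aperture theorem for $\tent$
\cite[Corollary 3.5]{AK15}, which they deduce from adjacent dyadic systems, a
vector-valued maximal inequality, and Bernal's convex reduction.

In this note we give a proof (Theorem \ref{atomic}) in which neither the level sets
nor the cones are enlarged. We sort the points $(y,t)$ according to the last level set
that fills more than half of the ball $B(y,t)$, and apply the $5r$-covering lemma to
the balls of each class. Since these balls lie mostly in one level set, the
coefficients can be summed. Since at least half of each ball lies outside the next
level set, Tonelli's theorem gives the size condition for the atoms. The proof uses no
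maximal function, Whitney decomposition, dyadic system, or change of aperture.

The argument also settles two points left open in \cite{AK15}: completeness is
unnecessary, as suspected there, and the atoms can be taken $\alpha$-admissible for
any $\alpha>1$ (Corollary \ref{smaller}). Change of aperture becomes a consequence
of the decomposition (Corollary \ref{aperture}).

The ingredients have a long history. Sorting \emph{dyadic} cubes or rectangles by the
half-measure rule is a standard device in Hardy space theory; see Chang and Fefferman
\cite{CF80}, and Frazier and Jawerth \cite{FJ90} for the sequence spaces which serve as
discrete models of tent spaces. Lemma \ref{half} is a variant of the estimate on points
of global density in \cite{CMS85}, and the idea of covering by tents over Vitali balls
comes from \cite{mK14,AK15}. Our contribution is to apply the rule to the balls
$B(y,t)$ themselves and to select the covering balls from within each class, which
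makes the other tools unnecessary.

\section{Admissible balls and local tent spaces}\label{setting}

We work in the framework of \cite{AK15}, without the assumptions of completeness and
geometric doubling. Let $(X,d)$ be a metric space with a Borel measure $\mu$ that is
positive and finite on balls. Balls are open, each ball $B$ has a specified centre $c_B$
and radius $r_B\in(0,\infty)$, and $\lambda B:=B(c_B,\lambda r_B)$ for $\lambda>0$.
Fix measurable functions $\phi\colon X\to\mathbb{R}$ and $m\colon X\to(0,\infty]$, and put
\[
  d\gamma:=e^{-\phi}\,d\mu,\qquad
  \cB_\alpha:=\{B: r_B\le\alpha m(c_B)\}\quad(\alpha>0).
\]
The members of $\cB_\alpha$ are the \emph{$\alpha$-admissible balls}. As is implicit in
\cite{AK15}, they are taken to have finite $\gamma$-measure. The standing hypothesis is:
\begin{description}
\item[(A)] For each $\alpha>0$, the ratio $\gamma(2B)/\gamma(B)$ is bounded over
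$B\in\cB_\alpha$.
\end{description}
Iterating (A), we find for each $\lambda\ge1$ a constant $K_\lambda$ such that
\begin{equation}\label{doubling}
  \gamma(\lambda B)\le K_\lambda\,\gamma(B)\qquad(B\in\cB_1).
\end{equation}
Theorem \ref{atomic} uses only the case $\lambda=5$.

\begin{dfn}
Let $1\le q<\infty$ and $D:=\{(y,t)\in X\times(0,\infty):t<m(y)\}$. For a measurable
function $f$ on $D$ and an aperture $\beta>0$, set
\[
  \cA_q^\beta f(x):=\left(\iint_D\one_{B(y,\beta t)}(x)\,|f(y,t)|^q\,
  \frac{d\gamma(y)}{\gamma(B(y,t))}\frac{dt}{t}\right)^{1/q},
  \qquad \cA_q:=\cA_q^1 .
\]
The \emph{local tent space} $\tent$ consists of those $f$, modulo equality almost
everywhere, for which $\|f\|:=\|\cA_qf\|_{L^1(\gamma)}$ is finite.
\end{dfn}

\begin{rmk}\label{separable}
A bounded set contains only countably many disjoint balls, since it has finite
$\mu$-measure and each ball has positive measure. It follows that $X$ is separable, and
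so the open set $\{(x,y,t):d(x,y)<t\}$ is product measurable. Moreover, $\gamma$ is
$\sigma$-finite. Thus Tonelli's theorem is available; in particular $\cA_q^\beta f$ and
$(y,t)\mapsto\gamma(B(y,t)\cap F)$ are measurable whenever $f$ and $F\subset X$ are.
\end{rmk}

Exchanging the order of integration gives, for measurable $F\subset X$,
\begin{equation}\label{tonelli}
  \int_F(\cA_qf)^q\,d\gamma
  =\iint_D\frac{\gamma(B(y,t)\cap F)}{\gamma(B(y,t))}\,|f(y,t)|^q\dgt .
\end{equation}

\section{The endpoint space \texorpdfstring{$\mathfrak{t}^{1,q}$}{t(1,q)}}

Throughout this section $X$, $\gamma$, and $m$ are as in Section \ref{setting}, and
$1\le q<\infty$. Countable families are allowed to be finite or empty.

\subsection{Atomic decomposition}

The \emph{tent} over an open set $O\subset X$ is
\[
  T(O):=\{(y,t)\in D:B(y,t)\subset O\}=\{(y,t)\in D: d(y,X\setminus O)\ge t\}.
\]
It is relatively closed in $D$, and hence measurable.

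\begin{dfn}
Let $\alpha>0$. An \emph{$\alpha$-atom} is a measurable function $a$ on $D$ which, for
some $B\in\cB_\alpha$, vanishes outside $T(B)$ and satisfies
\[
  \iint_{T(B)}|a(y,t)|^q\dgt\le\gamma(B)^{1-q}.
\]
\end{dfn}

For such an $a$ the function $\cA_qa$ vanishes outside $B$, so H\"older's inequality and
\eqref{tonelli} give $\|a\|\le\gamma(B)^{1-1/q}\|\cA_qa\|_{L^q(\gamma)}\le1$.
Consequently, if $f=\sum_{i\ge1}\lambda_ia_i$ almost everywhere, with atoms $a_i$, then
Minkowski's inequality and monotone convergence yield
\begin{equation}\label{easy}
  \Big\|f-\sum_{i\le n}\lambda_ia_i\Big\|\le\sum_{i>n}|\lambda_i|\qquad(n\ge0).
\end{equation}

We need two lemmas. The first is the classical covering lemma (see
\cite[2.8.4]{hF69}), whose proof we include.

\begin{lem}\label{cover}
Let $\cF$ be a family of balls with radii at most $R<\infty$, and let $\tau>1$. There
are countably many disjoint balls $B^j\in\cF$ such that each $B\in\cF$ meets some $B^j$
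with $r_B\le\tau r_{B^j}$. When $\tau=2$, this implies $B\subset5B^j$.
\end{lem}

\begin{proof}
For $n=0,1,2,\dots$ in turn, consider the balls of $\cF$ that have radius in
$(\tau^{-n-1}R,\tau^{-n}R]$ and meet no ball selected earlier, and select a maximal
disjoint family of them. By maximality, any $B\in\cF$ with radius in the $n$th interval
meets a ball $B^j$ selected at step $n$ or before, and then $r_B\le\tau r_{B^j}$. The
selected family is countable because $X$ is separable. Finally, all points of $B$ are at
distance less than $2r_B+r_{B^j}\le(2\tau+1)r_{B^j}$ from the centre of $B^j$.
\end{proof}

\begin{lem}\label{half}
Let $f$ be measurable on $D$, let $\lambda\ge0$, and put $E:=\{\cA_qf>\lambda\}$.
Suppose that $O\subset X$ is open, that $S\subset T(O)$ is measurable, and that
$\gamma(B(y,t)\cap E)\le\frac12\gamma(B(y,t))$ for all $(y,t)\in S$. Then, with the
convention $0\cdot\infty=0$,
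\[
  \iint_S|f(y,t)|^q\dgt\le2\lambda^q\gamma(O).
\]
\end{lem}

\begin{proof}
Take $F=O\setminus E$ in \eqref{tonelli}. The left-hand side is at most
$\lambda^q\gamma(O)$, and the ratio on the right-hand side is at least $\frac12$ on $S$.
\end{proof}

\begin{thm}\label{atomic}
Let $1\le q<\infty$. Every $f\in\tent$ can be written as $f=\sum_i\lambda_ia_i$, with
convergence almost everywhere and in $\tent$, where the $a_i$ are $5$-atoms and
\[
  \|f\|\le\sum_i|\lambda_i|\le32K_5\|f\|.
\]
\end{thm}

\begin{proof}
By \eqref{easy}, it suffices to find a decomposition that holds almost everywhere and
satisfies the upper bound. Assume first that $f(y,t)=0$ for $t\ge R$, for some
$R<\infty$; this is no restriction if $m$ is bounded. For $k\in\ZZ$ put
\[
  E_k:=\{\cA_qf>2^k\},\qquad
  \rho_k(y,t):=\frac{\gamma(B(y,t)\cap E_k)}{\gamma(B(y,t))},
\]
and
\[
  D_k:=\big\{(y,t)\in D:\ t<R,\ \ \rho_{k+1}(y,t)\le\tfrac12<\rho_k(y,t)\big\}.
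\]
The densities $\rho_k(y,t)$ are non-increasing in $k$, and they tend to $0$ as
$k\to\infty$ because $\gamma(E_k)\le2^{-k}\|f\|$. Hence the measurable sets $D_k$ are
disjoint, and a point $(y,t)\in D$ with $t<R$ that lies in none of them has
$\rho_k(y,t)\le\frac12$ for all $k$. Letting $k\to-\infty$, we see that
$\{\cA_qf>0\}$ then fills at most half of $B(y,t)$. By Lemma \ref{half} with $\lambda=0$
and $O=X$, we therefore have $f=0$ almost everywhere outside $\bigcup_kD_k$.

Apply Lemma \ref{cover} with $\tau=2$ to the family
$\{B(y,t):(y,t)\in D_k\}\subset\cB_1$. It provides disjoint members $B_k^j$ of this
family such that the tents $T(5B_k^j)$ cover $D_k$. More than half of each $B_k^j$ lies
in $E_k$, so
\begin{equation}\label{packing}
  \sum_j\gamma(5B_k^j)\le K_5\sum_j\gamma(B_k^j)
  \le2K_5\sum_j\gamma(B_k^j\cap E_k)\le2K_5\,\gamma(E_k).
\end{equation}
Partition $D_k$ into measurable sets $S_k^j\subset T(5B_k^j)$ by assigning each point to
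the first tent that contains it. Then, almost everywhere,
\[
  f=\sum_{k,j}\lambda_k^ja_k^j,\qquad\text{where}\quad
  \lambda_k^j:=2^{k+2}\gamma(5B_k^j),\quad a_k^j:=\one_{S_k^j}f/\lambda_k^j .
\]
Since $\rho_{k+1}\le\frac12$ on $S_k^j$, Lemma \ref{half} with $\lambda=2^{k+1}$ and
$O=5B_k^j\in\cB_5$ gives
\[
  \iint_D|a_k^j(y,t)|^q\dgt
  \le\frac{2\cdot2^{(k+1)q}\,\gamma(5B_k^j)}{2^{(k+2)q}\,\gamma(5B_k^j)^q}
  \le\gamma(5B_k^j)^{1-q},
\]
so $a_k^j$ is a $5$-atom. By \eqref{packing},
\[
  \sum_{k,j}\lambda_k^j\le8K_5\sum_{k\in\ZZ}2^k\gamma(E_k)
  =8K_5\int_X\sum_{k:\,2^k<\cA_qf(x)}2^k\,d\gamma(x)\le16K_5\|f\| .
\]

Now let $f\in\tent$ be arbitrary. Dominated convergence, applied first to the integral
defining $\cA_qf(x)$ and then on $X$, shows that $\|\one_{\{t\ge R\}}f\|\to0$ as
$R\to\infty$. We can thus choose $0=R_0<R_1<\cdots$ tending to infinity so that the
functions $f_n:=\one_{\{R_n\le t<R_{n+1}\}}f$ satisfy $\|f_n\|\le2^{-n}\|f\|$ for all
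$n\ge0$. Decomposing each $f_n$ as above, we obtain a decomposition of $f=\sum_nf_n$
whose coefficients sum to at most $32K_5\|f\|$.
\end{proof}

\begin{rmk}
For complete, geometrically doubling $X$ this is \cite[Theorem 4.5]{AK15}, here with an
explicit constant that does not depend on $q$. Taking $\phi=0$ and $m=\infty$ gives the
atomic decomposition of the global tent space $T^{1,q}$ over any doubling metric measure
space (cf.\ \cite{CMS85,eR07}).
\end{rmk}

\subsection{Smaller atoms and change of aperture}

We record two by-products of the proof. The first is known for the Gaussian measure
\cite{MvNP12}; in \cite[Remark 4.6]{AK15} it is suggested that it might fail in general.

\begin{cor}\label{smaller}
For every $\alpha>1$, Theorem \ref{atomic} holds with $\alpha$-atoms in place of
$5$-atoms, and with $32K_5K_{\alpha/\varepsilon}$ in place of $32K_5$, where
$\varepsilon:=\min(1,(\alpha-1)/4)$.
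\end{cor}

\begin{proof}
Keep the notation of the preceding proof, and apply Lemma \ref{cover} with
$\tau=1+\varepsilon$ to the balls $B(y,\varepsilon t)$, $(y,t)\in D_k$. This gives balls
$V_k^i=B(y_i,t_i)$, with $(y_i,t_i)\in D_k$, such that the $\varepsilon V_k^i$ are
disjoint and each $(y,t)\in D_k$ satisfies $t\le(1+\varepsilon)t_i$ and
$d(y,y_i)<\varepsilon(t+t_i)$ for some $i$. For this $i$,
\[
  t+d(y,y_i)\le\big((1+\varepsilon)^2+\varepsilon\big)t_i
  \le(1+4\varepsilon)t_i\le\alpha t_i .
\]
Hence the tents over the balls $\alpha V_k^i\in\cB_\alpha$ cover $D_k$. The disjoint
balls $\varepsilon V_k^i\in\cB_1$ all lie in $\bigcup_j5B_k^j$, so \eqref{doubling} and
\eqref{packing} give
\[
  \sum_i\gamma(\alpha V_k^i)\le K_{\alpha/\varepsilon}\sum_i\gamma(\varepsilon V_k^i)
  \le2K_5K_{\alpha/\varepsilon}\,\gamma(E_k).
\]
The part of the proof of Theorem \ref{atomic} that follows \eqref{packing} now applies
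with the balls $\alpha V_k^i$ in place of the balls $5B_k^j$.
\end{proof}

The second is the estimate on which the proof in \cite{AK15} depends. As in
\cite[Corollary 4.9]{AK15}, it can be checked on atoms once the decomposition is known.

\begin{cor}\label{aperture}
For all $\beta\ge1$ and $f\in\tent$,
\[
  \|\cA_q^\beta f\|_{L^1(\gamma)}\le32K_5\,K_\beta^{1/q}K_{5+2\beta}^{1-1/q}\,\|f\|.
\]
\end{cor}

\begin{proof}
By Lemma \ref{cover}, the smaller sets $T(5B_k^j)\cap\{t\le2r_{B_k^j}\}$ still cover
$D_k$, and we may use them to define the $S_k^j$. Each resulting atom $a$ vanishes
outside $T(5B)\cap\{t\le2r_B\}$ for the corresponding $B\in\cB_1$, so $\cA_q^\beta a$
vanishes outside $(5+2\beta)B$. By Tonelli's theorem and \eqref{doubling},
\[
  \int_X(\cA_q^\beta a)^q\,d\gamma
  =\iint_D\frac{\gamma(B(y,\beta t))}{\gamma(B(y,t))}\,|a(y,t)|^q\dgt
  \le K_\beta\,\gamma(5B)^{1-q}\le K_\beta\,\gamma(B)^{1-q}.
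\]
H\"older's inequality now gives
$\|\cA_q^\beta a\|_{L^1(\gamma)}\le K_\beta^{1/q}K_{5+2\beta}^{1-1/q}$, and the claim
follows from $\cA_q^\beta f\le\sum_i|\lambda_i|\,\cA_q^\beta a_i$.
\end{proof}

\end{document}
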